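\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{hypo}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Sinai's walk in a fractional environment]{Iterated logarithm laws for Sinai's walk in a fractional environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random walk in random environment on $\Z$ whose potential is close to a fractional Brownian motion of index $H$. For $H=1/2$, the almost sure envelopes of $X$ were found by Hu and Shi. We obtain them for all other values of $H$. The upper envelope changes form at $H=1/2$. For $H<1/2$, it is $(\log n)^{1/H}\log\log\log n$ times a constant given by the small ball constant of the potential. For $H>1/2$, the triple logarithm is raised to the power $1/(2-2H)$, a fourth logarithm appears, and the constant is explicit. The main step is a sharp estimate of the probability that fractional Brownian motion has a small maximal drawdown.
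\end{abstract}

\bigskip
\noindent{\bf Key words.} Random environment, fractional Brownian motion, iterated logarithm law, small deviations, entropic repulsion.

\medskip
\noindent{\bf MSC 2020.} 60K37, 60G22, 60F15, 60G15.

\section{Introduction}

Let $\omega=(\omega_x,\ x\in\Z)$ be a sequence of random variables with values in $(0,1)$. Given $\omega$, let $P_\omega$ be the law of the Markov chain $(X_n)_{n\geq0}$ which starts from $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Averaging $P_\omega$ over $\omega$ gives the annealed probability $\P$. The potential $V$ is defined by
\[
V(0)=0,\qquad V(x)-V(x-1)=\log\frac{1-\omega_x}{\omega_x}\quad(x\in\Z).
\]
When the increments of $V$ are i.i.d., bounded and centered with variance $\sigma^2>0$, Sinai \cite{Sinai} proved that $X_n/(\log n)^2$ converges in law. Hu and Shi \cite{HuShi} then determined the upper envelope of $X_n$ and the lower envelopes of $\max_{j\leq n}X_j$ and $\max_{j\leq n}|X_j|$. Writing $\log_k$ for the $k$-th iterate of the logarithm, the first of their laws reads
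\begin{equation}\label{hushi}
\limsup_{n\to\infty}\frac{X_n}{(\log n)^2\log_3n}=\frac{8}{\pi^2\sigma^2}\quad\hbox{a.s.}
\end{equation}
Singh \cite{Singh} extended these laws to i.i.d.\ increments attracted to a stable law. The factor $\log_3n$ is unchanged, and the constant is the inverse of the exponential decay rate of the probability that the stable process never rises by more than $1$.

Much less is known when the environment has long-range correlations. For a fractional Brownian potential of index $H$, the convergence in law of $X_n/(\log n)^{1/H}$ goes back to Schumacher \cite{Schum} and Kawazu, Tamura and Tanaka \cite{KTT}. Persistence probabilities were studied by Oshanin, Rosso and Schehr \cite{ORS} and by Aurzada, Devulder, Guillotin-Plantard and P\`ene \cite{ADGP}. To our knowledge, none of the three envelopes has been determined for any $H\neq1/2$. The proofs in \cite{HuShi,Singh} use the Markov property of the potential, which is no longer available. Our aim is to find these envelopes.

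Throughout, $B=(B(t),\ t\in\R)$ is a fractional Brownian motion of index $H\in(0,1)$, that is, a continuous centered Gaussian process with $B(0)=0$ and $\E(B(t)-B(s))^2=|t-s|^{2H}$. As in \cite{HuShi}, our hypothesis takes the form of a coupling.

\begin{hypo}\label{hyp}
There are constants $\sigma>0$ and $0<\gamma<H$ such that, possibly on a larger probability space, almost surely
\[
V(x)=\sigma B(x)+O(|x|^\gamma)\quad\hbox{as }|x|\to\infty.
\]
\end{hypo}

The basic example is $V=\sigma B$ on $\Z$. We check in Section \ref{comments} that the assumption also covers Gaussian fractional ARIMA environments and, for $H>1/2$, environments taking only two values.

Two constants will appear. The first is the small ball constant of Li and Linde \cite{LiLinde},
\begin{equation}\label{kappa}
\kappa_H=-\lim_{T\to\infty}\frac1T\log\P\Big(\sup_{[0,T]}|B|\leq1\Big)\in(0,\infty).
\end{equation}
The second is defined for $H>1/2$ by
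\begin{equation}\label{KH}
K_H=\frac{H\,(4H-2)^{1/H}\,(1-H)^{(2-2H)/H}\,\Gamma(\frac32-H)}{4\,\Gamma(3-2H)\,\Gamma(H+\frac12)}.
\end{equation}
Our main result is the following law of the iterated logarithm.

\begin{theo}\label{T1}
If $H<1/2$, then $\P$-almost surely
\[
\limsup_{n\to\infty}\frac{X_n}{(\log n)^{1/H}\log_3n}=\frac{1}{(2\sigma)^{1/H}\kappa_H}.
\]
If $H>1/2$, then $\P$-almost surely
\[
\limsup_{n\to\infty}\frac{X_n}{(\log n)^{1/H}}\left(\frac{(\log_4n)^{1/H}}{\log_3n}\right)^{\frac1{2-2H}}
=\frac1{\sigma^{1/H}}\left(\frac{(2-2H)^{1/H}}{K_H}\right)^{\frac1{2-2H}}.
\]
\end{theo}

By reflection, the same holds for $-X_n$, and hence for $\max_{j\leq n}|X_j|$. Note that neither formula extends to $H=1/2$. Since $\kappa_{1/2}=\pi^2/8$, the first one would give a quarter of the constant in \eqref{hushi}.

The lower envelopes show no such transition. We begin with the one-sided maximum.

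\begin{theo}\label{T2}
For every $H\in(0,1)$, $\P$-almost surely
\[
\liminf_{n\to\infty}\frac{(\log_2n)^\beta}{(\log n)^{1/H}}\max_{j\leq n}X_j=
\begin{cases}
0&\hbox{if }\beta<1/(1-H),\\
\infty&\hbox{if }\beta>1/(1-H).
\end{cases}
\]
\end{theo}

For the two-sided maximum, we obtain a law of Chung's type with an explicit constant.

\begin{theo}\label{T3}
For every $H\in(0,1)$, $\P$-almost surely
\[
\liminf_{n\to\infty}\frac{(\log_3n)^{1/(2H)}}{(\log n)^{1/H}}\max_{j\leq n}|X_j|=\big(\sigma^2(2-2^{2H-1})\big)^{-1/(2H)}.
\]
\end{theo}

For $H=1/2$, these two statements agree with those of \cite{HuShi}.

As in \cite{HuShi,Singh}, the walk goes unusually far when the potential has no large rise on a long interval. Set
\[
B^\#_T=\max_{0\leq s\leq t\leq T}\big(B(t)-B(s)\big).
\]
This is the maximal drawdown of $-B$. Its upper tail is well understood \cite{CV,BaiLiu}, but Theorem \ref{T1} depends on its lower tail, which is given by our last theorem.

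\begin{theo}\label{T4}
As $T\to\infty$,
\[
-\log\P(B^\#_T\leq1)\sim
\begin{cases}
2^{1/H}\kappa_H\,T&\hbox{if }H<1/2,\\
K_H\,T^{2-2H}(\log T)^{1/H}&\hbox{if }H>1/2.
\end{cases}
\]
\end{theo}

For $H=1/2$, L\'evy's identity gives the equivalent $\pi^2T/8$. The three regimes may be understood from the cost of a drift $-\mu$ on $[0,T]$, which is of order $\mu^2T^{2-2H}$. For $H<1/2$, any drift is too expensive, so a path which cannot go up cannot go down either, and it is essentially confined to a strip. For $H>1/2$, a drift is cheaper than confinement, and the path goes down just fast enough for rises to be rare. This is a form of entropic repulsion. Our proof in that case follows the plan used by Bolthausen, Deuschel and Zeitouni \cite{BDZ} for the free field; see \cite{FFM} for general stationary Gaussian fields. Those works constrain the values of a field. Here the constraint bears on increments over intervals of all lengths, and the relevant length tends to $0$ with $1/T$. This produces the power $1/H$ of the logarithm.

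Section 2 contains the proof of Theorem \ref{T4} and the other estimates on $B$. In Section 3 we relate the hitting times of $X$ to functionals of $B$. Theorems \ref{T1}--\ref{T3} are proved in Section 4, and Section 5 discusses examples and remaining questions.

\section{Fluctuations of $B$}

\subsection{Preliminaries}
Let $f$ be a continuous function on a compact interval $I$, or a function on a finite interval $I$ of $\Z$. We define its maximum, rise and depth by
\begin{gather*}
\overline f_I=\max_If,\qquad f^\#_I=\max_{s\leq t}\big(f(t)-f(s)\big),\\
f^\vee_I=\max_{l\leq m\leq r}\big(\min(f(l),f(r))-f(m)\big),
\end{gather*}
where all variables range over $I$. With $\osc_If=\max_If-\min_If$, we have $f^\vee_I\leq f^\#_I\leq\osc_If$. For $s>0$, the process
\[
B_s(u)=s^{-H}B(su),\qquad u\in\R,
\]
has the law of $B$. The letters $c,C$ denote positive constants which may change from line to line.

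We use the following Gaussian inequalities \cite{Lifshits,LiShao}.

\begin{itemize}
\item \emph{Borell.} If $G$ is a separable, almost surely bounded, centered Gaussian field with variances at most $v$, then $\E\sup G<\infty$ and $\P(\sup G\geq\E\sup G+x)\leq e^{-x^2/(2v)}$ for $x>0$.
\item \emph{Slepian.} If a centered Gaussian field has nonnegative covariances, events of the form $\{G_i\leq x_i\hbox{ for all }i\in J\}$ satisfy $\P(\bigcap E_j)\geq\prod\P(E_j)$.
\item \emph{Anderson.} The probability that a centered Gaussian process lies in a closed symmetric convex set does not increase when the set is translated.
\item \emph{Shift.} If $A$ is a symmetric Borel set and $g$ belongs to the Cameron--Martin space of $B$, then $\P(B-g\in A)\geq e^{-\|g\|^2/2}\P(B\in A)$.
\end{itemize}

We also need two representations of $B$. The first is
\begin{equation}\label{spectral}
B(t)=c\int_\R\frac{e^{i\xi t}-1}{|\xi|^{H+1/2}}\,\widehat W(d\xi),
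\end{equation}
where $\widehat W$ is a Hermitian complex white noise. By Fourier inversion, it shows that every smooth compactly supported $g$ with $g(0)=0$ is in the Cameron--Martin space. The second is
\begin{equation}\label{MvN}
B(t)=c_H\int_\R\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,dW(s),
\end{equation}
where $W$ is a Brownian motion. Put $R(t)=c_H\int_0^t(t-s)^{H-1/2}dW(s)$. Li and Linde \cite{LiLinde} (see also \cite{LifSimon}) proved that $R$ and $B$ have the same small ball constant. By scaling, this means that for $x>0$
\begin{equation}\label{RL}
\lim_{L\to\infty}\frac1L\log\P\Big(\sup_{[0,L]}|R|\leq x\Big)=-\kappa_Hx^{-1/H}.
\end{equation}
Finally, Molchan \cite{Molchan} proved that, for every $H\in(0,1)$,
\begin{equation}\label{molchan}
\P\big(\overline B_{[0,T]}\leq1\big)=T^{H-1+o(1)}\quad\hbox{as }T\to\infty.
\end{equation}

\subsection{Small rises when $H<1/2$}

\begin{proof}[Proof of Theorem \ref{T4} for $H<1/2$]
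The event $\{B^\#_T\leq1\}$ contains $\{\sup_{[0,T]}|B|\leq1/2\}$, so the lower bound on its probability follows from \eqref{kappa} and scaling.

For the upper bound, fix $\delta>0$, $L>0$ and $\zeta\in(H+\frac12,1)$. Consider the $N=\lfloor T/L\rfloor$ blocks $[jL,(j+1)L]$ contained in $[0,T]$. Call a block \emph{narrow} if the oscillation of $B$ on it is at most $1+\delta$.

Suppose that $B^\#_T\leq1$ and $B(T)\geq-T^\zeta$, and let $m(t)=\min_{[0,t]}B$. Then $m\leq B\leq m+1$ on $[0,T]$, so
\[
\osc_{[jL,(j+1)L]}B\leq1+m(jL)-m((j+1)L).
\]
The total decrease of $m$ is $-m(T)\leq1+T^\zeta$. Hence at most $N'=\lfloor(1+T^\zeta)/\delta\rfloor$ blocks fail to be narrow.

By \eqref{MvN}, given the past of $W$ up to time $jL$, the process $B(jL+\cdot)$ is the sum of a known continuous function and an independent copy of $R$. By Anderson's inequality, the conditional probability that the $j$-th block is narrow is at most
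\[
p_L=\P\big(\osc_{[0,L]}R\leq1+\delta\big).
\]
Conditioning successively, any $N-N'$ prescribed blocks are all narrow with probability at most $p_L^{N-N'}$. Therefore
\[
\P(B^\#_T\leq1)\leq\binom N{N'}p_L^{N-N'}+\exp\Big(-\frac12T^{2\zeta-2H}\Big).
\]
Since $N'=o(N)$ and $2\zeta-2H>1$, we get
\begin{equation}\label{pL}
\limsup_{T\to\infty}\frac1T\log\P(B^\#_T\leq1)\leq\frac1L\log p_L.
\end{equation}

It remains to estimate $p_L$. If $\osc_{[0,L]}R\leq1+\delta$, then $\sup_{[0,L]}|R-y|\leq\frac12+\delta$ for some $y\in\delta\Z$ with $|y|\leq1+2\delta$. By Anderson's inequality again,
\[
p_L\leq C_\delta\,\P\Big(\sup_{[0,L]}|R|\leq\frac12+\delta\Big),
\]
where $C_\delta$ does not depend on $L$. We let $L\to\infty$ in \eqref{pL}, use \eqref{RL}, and then let $\delta\to0$.
\end{proof}

\subsection{Small rises when $H>1/2$}
In this subsection $H>1/2$. Let $k(t)=H(2H-1)|t|^{2H-2}$, so that
\[
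\Cov\Big(\int f\,dB,\int g\,dB\Big)=\iint f(s)g(t)k(s-t)\,ds\,dt.
\]
In particular, increments of $B$ over any two intervals are nonnegatively correlated. Let $w$ be the probability density on $(0,1)$ proportional to $(t(1-t))^{1/2-H}$; it belongs to $L^2$. It satisfies the classical identity (see \cite{NVV})
\begin{equation}\label{equil}
\int_0^1k(s-t)w(s)\,ds=\lambda:=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)}{\Gamma(\frac32-H)},\qquad t\in(0,1).
\end{equation}
Set
\[
\varsigma=\max_{r>0}\frac{r^H}{1+r}=H^H(1-H)^{1-H}.
\]
The maximum is attained at $r_*=H/(1-H)$. Define the critical drift $\mu_T>0$ by
\begin{equation}\label{muT}
\frac{\mu_T^{2H}}{2\varsigma^2}=(2H-1)\log T.
\end{equation}
A direct computation gives $\mu_T^2/(2\lambda)=K_H(\log T)^{1/H}$. The case $H>1/2$ of Theorem \ref{T4} is therefore the combination of the next two propositions.

\begin{prop}\label{lower}
We have $\log\P(B^\#_T\leq1)\geq-(1+o(1))\,\mu_T^2T^{2-2H}/(2\lambda)$.
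\end{prop}

\begin{prop}\label{upper}
We have $\log\P(B^\#_T\leq1)\leq-(1+o(1))\,\mu_T^2T^{2-2H}/(2\lambda)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{lower}]
Fix $\varepsilon>0$. Let $\mu=(1+\varepsilon)\mu_T$ and $\widetilde B(t)=B(t)-\mu t$. We first show that $\widetilde B$ avoids rises at a negligible cost. Let
\[
\pi=\P\big(B(t)-B(s)>1+\mu(t-s)\hbox{ for some }s\in[0,1],\ t\geq s\big).
\]
By scaling, $\pi$ is the probability that $(B(t)-B(s))/(1+t-s)$ exceeds $\mu^H$ for some $s\in[0,\mu]$ and $t\geq s$. For $s\in[0,1]$, this field is almost surely bounded, because $B(t)/t\to0$, and its maximal variance is $\varsigma^2$. Borell's inequality and \eqref{muT} yield
\[
\pi\leq\lceil\mu\rceil\exp\Big(-\frac{(\mu^H-C)^2}{2\varsigma^2}\Big)=T^{-(2H-1)(1+\varepsilon)^{2H}+o(1)}.
\]
We group the pairs $s\leq t$ according to $\lfloor s\rfloor$ and apply Slepian's inequality:
\begin{equation}\label{cheap}
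\log\P(\widetilde B^\#_T\leq1)\geq\lceil T\rceil\log(1-\pi)=-o(T^{2-2H}).
\end{equation}

We now remove the drift. Let $Z=T^{-1}\int_0^Tw(t/T)\,dB(t)$ and $v=\lambda T^{2H-2}$. By \eqref{equil}, $\Var Z=v$ and $\Cov(Z,B(t))=vt$ for $t\in[0,T]$. For conjugate exponents $p,q>1$, the Cameron--Martin formula and H\"older's inequality give
\[
\P(\widetilde B^\#_T\leq1)=\E\Big(\mathbf 1_{\{B^\#_T\leq1\}}e^{-\mu Z/v-\mu^2/(2v)}\Big)
\leq\P(B^\#_T\leq1)^{1/p}e^{(q-1)\mu^2/(2v)}.
\]
Since $p(q-1)=q$, we deduce from \eqref{cheap} that
\[
\log\P(B^\#_T\leq1)\geq-\frac{q\mu^2}{2v}-o(T^{2-2H}).
\]
It remains to let $q\to1$ and $\varepsilon\to0$.
\end{proof}

For the converse, we split $B$ into a part with finite range of dependence and a random drift.

\begin{lemm}\label{split}
We may write $B(t)=Y(t)+\int_0^t\Phi(s)\,ds$ for $t\geq0$, where $Y$ and $\Phi$ are independent continuous centered Gaussian processes such that:
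\begin{enumerate}
\item $\Phi$ is stationary and its covariance $k_1$ satisfies $0\leq k_1\leq k$;
\item $Y$ has stationary increments, and its increments over intervals at mutual distance at least $1$ are independent;
\item $\Var Y(t)\sim t^{2H}$ as $t\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a suitable $c>0$,
\[
k(t)=c\int_0^\infty(r-|t|)_+\,r^{2H-4}\,dr,
\]
and each function $(r-|t|)_+$ is positive definite. Let $k_0$ and $k_1$ be the contributions of $r\leq1$ and $r>1$. The function $k_1$ is bounded and Lipschitz, so it is the covariance of a continuous stationary Gaussian process $\Phi$. Let $Y$ be an independent centered Gaussian process with covariance $\int_0^s\int_0^tk_0(x-y)\,dx\,dy$. Then $Y+\int_0^\cdot\Phi$ has the law of $B$. Property (2) holds because $k_0$ vanishes outside $(-1,1)$. Finally $t^{2H}-k_1(0)t^2\leq\Var Y(t)\leq t^{2H}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
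Fix $\varepsilon\in(0,1)$ and put
\[
\mu=(1-\varepsilon)\mu_T,\qquad\ell=r_*/\mu,\qquad N=\lfloor T/\ell\rfloor.
\]
Note that $\ell\to0$. Define $\eta>0$ by $(1-\varepsilon)^{2H}(2H-1)=2H-1-3\eta$. For $0\leq j<N$, let
\[
\phi_j=\frac1\ell\int_{j\ell}^{(j+1)\ell}\Phi(s)\,ds,
\]
and let $J=\{j:\phi_j>-\mu\}$ be the set of blocks on which the drift is too weak. With $Q^2=T^{-1}\int_0^T\Phi(s)^2ds$, we consider the events
\[
\mathcal E_1=\{|J|\geq NT^{-\eta}\},\qquad\mathcal E_2=\{Q>\log T\}.
\]

We first deal with $\mathcal E_1$. The choice of $\ell$ gives $(1+\mu\ell)/\ell^H=\mu^H/\varsigma$. By Lemma \ref{split}(3) and \eqref{muT}, for large $T$,
\[
\P(Y(\ell)>1+\mu\ell)=\exp\Big(-(1+o(1))\frac{\mu^{2H}}{2\varsigma^2}\Big)\geq T^{1-2H+2\eta}.
\]
Condition on $\Phi$. On $\mathcal E_1$, some residue class modulo $\lceil2/\ell\rceil$ contains at least $T^{1-\eta}/4$ elements of $J$. The corresponding blocks are at mutual distance at least $1$, so the increments of $Y$ over them are independent. If $B^\#_T\leq1$, each of these increments is at most $1+\mu\ell$. Hence
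\begin{equation}\label{E1}
\P(B^\#_T\leq1,\ \mathcal E_1)\leq\exp\Big(-\frac14T^{2-2H+\eta}\Big).
\end{equation}

We turn to $\mathcal E_2$. The variable $Q$ is the supremum of $T^{-1/2}\int_0^Tg\Phi$ over the unit ball of $L^2[0,T]$. By Young's inequality, these Gaussian variables have variance at most $T^{-1}\int_{-T}^Tk=2HT^{2H-2}$. Since $\E Q\leq k_1(0)^{1/2}$, Borell's inequality gives
\begin{equation}\label{E2}
\P(\mathcal E_2)\leq\exp\big(-cT^{2-2H}(\log T)^2\big).
\end{equation}

Finally, we show that outside $\mathcal E_1\cup\mathcal E_2$ a single Gaussian variable must be very negative. Let
\[
w_j=\int_{j/N}^{(j+1)/N}w,\qquad S=\sum_{j<N}w_j\phi_j,\qquad U=\bigcup_{j\in J}\Big[\frac jN,\frac{j+1}N\Big].
\]
Outside $\mathcal E_1$, the set $U$ has length at most $T^{-\eta}$, so $\int_Uw^2\leq CT^{-\eta(2-2H)}$. In particular $\sum_{j\in J}w_j=\int_Uw\leq CT^{-\eta(1-H)}$. Outside $\mathcal E_1\cup\mathcal E_2$, the Cauchy--Schwarz inequality also gives
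\[
\sum_{j\in J}w_j|\phi_j|\leq\Big(N\sum_{j\in J}w_j^2\Big)^{1/2}\Big(\frac1N\sum_{j<N}\phi_j^2\Big)^{1/2}
\leq C\Big(\int_Uw^2\Big)^{1/2}Q\leq\frac{C\log T}{T^{\eta(1-H)}}.
\]
As $\phi_j\leq-\mu$ for $j\notin J$, it follows that $S\leq-(1-\varepsilon)\mu$ outside $\mathcal E_1\cup\mathcal E_2$, for all large $T$.

Let $w^{(N)}$ be the step function equal to $Nw_j$ on $[j/N,(j+1)/N)$. Since $Y$ and $\Phi$ are independent,
\begin{align*}
\Var S&\leq\Var\Big(\frac1\ell\sum_{j<N}w_j\big(B((j+1)\ell)-B(j\ell)\big)\Big)\\
&=(N\ell)^{2H-2}\int_0^1\!\!\int_0^1w^{(N)}(s)w^{(N)}(t)k(s-t)\,ds\,dt.
\end{align*}
Now $w^{(N)}\to w$ in $L^2[0,1]$ and $k$ is locally integrable, so the double integral tends to $\lambda$ by \eqref{equil}. Thus
\begin{equation}\label{E3}
\P(\mathcal E_1^c\cap\mathcal E_2^c)\leq\exp\Big(-(1+o(1))(1-\varepsilon)^4\,\frac{\mu_T^2T^{2-2H}}{2\lambda}\Big).
\end{equation}
Here $\mu_T^2$ is of order $(\log T)^{1/H}$ and $1/H<2$, so the bounds \eqref{E1} and \eqref{E2} are negligible compared with \eqref{E3}. We conclude by letting $\varepsilon\to0$.
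\end{proof}

\subsection{Other estimates}
To go far to the right, the walk must also avoid traps on the left. The next proposition shows that a wall on the left has a negligible cost. Let
\[
G_T=\big\{f:\ f(0)=0,\ f(-1)\geq2,\ f^\#_{[-1,T]}\leq1\big\}.
\]

\begin{prop}\label{wall}
If $H\neq1/2$, then $\log\P(B\in G_T)\sim\log\P(B^\#_T\leq1)$.
\end{prop}

\begin{proof}
Only the lower bound on $\P(B\in G_T)$ needs proof. If $H>1/2$, all the constraints are upper bounds on increments of $B$. By Slepian's inequality and the stationarity of the increments,
\[
\P(B\in G_T)\geq\P(B(1)\leq-2)\,\P(B^\#_{T+1}\leq1).
\]
If $H<1/2$, take a smooth function $g$ supported in $[-2,0]$, nonincreasing on $[-1,0]$, with $g(-1)=3$. If $\osc_{[-1,T]}(B-g)\leq1$, then $B\in G_T$. By the shift inequality,
\[
\P(B\in G_T)\geq c\,\P\big(\osc_{[-1,T]}B\leq1\big)\geq c\,\P\Big(\sup_{[0,T+1]}|B|\leq\frac12\Big).
\]
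The result follows from Theorem \ref{T4} and, in the second case, \eqref{kappa}.
\end{proof}

In the rest of this section, $H\in(0,1)$ is arbitrary. We next find the cheapest deep valley in $[-1,1]$. Put $v_H=1-2^{2H-2}$.

\begin{prop}\label{valley}
As $x\to\infty$,
\[
\log\P\big(B^\vee_{[-1,1]}\geq x\big)\sim\log\P\big(\min(B(-1),B(1))\geq x\big)\sim-\frac{x^2}{2v_H}.
\]
\end{prop}

\begin{proof}
The second event is contained in the first. The variables $(B(1)+B(-1))/2$ and $(B(1)-B(-1))/2$ are independent, and the former has variance $v_H$. Requiring the former to exceed $x+1$ and the latter to lie in $[-1,1]$ gives the lower bound.

For the upper bound, take $-1\leq l\leq m\leq r\leq1$ with $l<r$. Put $y=(m-l)/(r-l)$, $A=y^{2H}$, $A'=(1-y)^{2H}$ and $p=(1+A-A')/2\in[0,1]$. Then
\[
\min(B(l),B(r))-B(m)\leq(1-p)B(l)+pB(r)-B(m).
\]
The right-hand side is a bounded centered Gaussian field, with variance
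\[
(r-l)^{2H}\Big(\frac{A+A'}2-\frac14-\frac{(A-A')^2}4\Big).
\]
By Borell's inequality, it suffices to show that this variance is at most $v_H$. As $r-l\leq2$, this follows from
\begin{equation}\label{elem}
A+A'-2^{1-2H}\leq\tfrac12(A-A')^2.
\end{equation}
For $H\leq1/2$, the left-hand side of \eqref{elem} is nonpositive by concavity. For $H>1/2$, we may assume $y=(1+u)/2$ with $u\in[0,1]$. The left-hand side is then a power series in $u^2$ with nonnegative coefficients and no constant term. It is therefore at most $u^2$ times its value at $u=1$, which is $1-2^{1-2H}\leq1/2$. On the other hand, $A-A'$ is a concave function of $u$, equal to $0$ at $u=0$ and to $1$ at $u=1$. So $A-A'\geq u$, and \eqref{elem} follows.
\end{proof}

The following lemma complements \eqref{molchan}. The idea of deriving such a bound from the growth of the expected maximum is taken from \cite{Molchan,AGP}.

\begin{lemm}\label{record}
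For all large $T$,
\[
\P\Big(\overline B_{[0,1]}\geq\overline B_{[-T,0]}+\frac1T\Big)\geq\frac{c\,T^{H-1}}{\log T}.
\]
\end{lemm}

\begin{proof}
Let $\Delta=(\overline B_{[0,1]}-\overline B_{[-T,0]})_+=\overline B_{[-T,1]}-\overline B_{[-T,0]}$. By scaling and the stationarity of the increments,
\[
\E\Delta=\big((T+1)^H-T^H\big)\,\E\overline B_{[0,1]}\geq cT^{H-1}.
\]
Since $\Delta\leq\overline B_{[0,1]}$, Borell's inequality gives $\E(\Delta\mathbf 1_{\{\Delta>\log T\}})\leq1/T$ for large $T$. Therefore $\E\Delta\leq2/T+\P(\Delta\geq1/T)\log T$, and the lemma follows.
\end{proof}

\subsection{Distant scales}
We shall need the second Borel--Cantelli lemma for the dependent processes $B_s$. We obtain it by cutting \eqref{spectral} into frequency bands, a standard device \cite{MR}.

\begin{lemm}\label{BC}
Let $\eta>0$, $M\geq1$ and $s_k=\exp(k^{1+\eta})$. Let $A_k$ be Borel subsets of $C([-k^M,k^M])$ with $\sum_k\P(B\in A_k)=\infty$. Then almost surely, for infinitely many $k$, the uniform distance from $B_{s_k}$ to $A_k$ is less than $k^{-M}$.
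\end{lemm}

\begin{proof}
Write $B_{s_k}=Y_k+R_k$, where $Y_k$ is the contribution in \eqref{spectral} of the frequencies
\[
(s_ks_{k+1})^{-1/2}<|\xi|\leq(s_{k-1}s_k)^{-1/2}.
\]
These bands are disjoint, so the $Y_k$ are independent. Put $\varepsilon_k=(s_{k-1}/s_k)^{1/2}$, which decays faster than any power of $k$. After rescaling, $R_k$ only involves frequencies with $|\xi|\notin(\varepsilon_k,1/\varepsilon_k]$. We bound $|e^{ix}-1|^2$ by $x^2$ for the low frequencies and by $C|x|^H$ for the high ones. This gives
\[
\E(R_k(u)-R_k(u'))^2\leq C\varepsilon_k^{2-2H}|u-u'|^2+C\varepsilon_k^H|u-u'|^H.
\]
On $[-k^M,k^M]$, the right-hand side is at most $Ck^{2M}\varepsilon_k^{\zeta}|u-u'|^H$ with $\zeta=\min(H,2-2H)$. Dudley's entropy bound then gives $\E\|R_k\|\leq Ck^{2M}\varepsilon_k^{\zeta/2}$, where $\|\cdot\|$ is the uniform norm on this interval. By Markov's inequality,
\begin{equation}\label{rest}
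\sum_k\P\big(\|R_k\|>k^{-M}/3\big)<\infty.
\end{equation}
Consequently the independent events $\{\mathrm{dist}(Y_k,A_k)\leq k^{-M}/3\}$ have a divergent sum of probabilities, and infinitely many of them occur. By \eqref{rest}, $\|R_k\|\leq k^{-M}/3$ for all large $k$.
\end{proof}

\section{Behavior of $X$}

We now carry out the reduction of hitting times to functionals of the potential, in the spirit of \cite{HuShi,Singh}. The estimates are quenched and need no independence. Let $\tau_x=\inf\{n\geq0:X_n=x\}$, and let $P^z_\omega$ be the law of the walk started from $z$.

\begin{lemm}\label{quenched}
Let $x<y$ be integers, $I=\{x,\dots,y-1\}$ and $n\geq1$ a real number. For $x<z<y$,
\begin{equation}\label{exit}
P^z_\omega(\tau_y<\tau_x)=\frac{\sum_{i=x}^{z-1}e^{V(i)}}{\sum_{i=x}^{y-1}e^{V(i)}},\qquad
E^z_\omega(\tau_x\wedge\tau_y)\leq2(y-x)^2e^{V^\vee_I}.
\end{equation}
Moreover,
\begin{equation}\label{cross}
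P^x_\omega(\tau_y\leq n)\leq ne^{-V^\#_I},\qquad P^y_\omega(\tau_x\leq n)\leq ne^{V(y-1)-V(x)}.
\end{equation}
\end{lemm}

\begin{proof}
The first formula is the usual one for birth and death chains \cite{Zeitouni}. Put $\nu(m)=e^{-V(m-1)}+e^{-V(m)}$, so that $\omega_m=e^{-V(m)}/\nu(m)$. Starting from $m$, the probabilities of hitting $y>m$, respectively $x<m$, before returning to $m$ are then
\begin{equation}\label{escape}
\Big(\nu(m)\sum_{i=m}^{y-1}e^{V(i)}\Big)^{-1}\quad\hbox{and}\quad\Big(\nu(m)\sum_{i=x}^{m-1}e^{V(i)}\Big)^{-1}.
\end{equation}
For $x<m<y$, the expected number of visits to $m$ before $\tau_x\wedge\tau_y$ is at most the inverse of either quantity. It is thus at most
\[
(y-x)\,\nu(m)\exp\Big(\min\big(\max_{x\leq i<m}V(i),\max_{m\leq i<y}V(i)\big)\Big)\leq2(y-x)e^{V^\vee_I}.
\]
Summing over $m$ proves the second part of \eqref{exit}.

Now choose $m\leq r$ in $I$ with $V(r)-V(m)=V^\#_I$. To go from $x$ to $y$ by time $n$, the walk must reach $y$ during one of its first $\lfloor n\rfloor$ excursions from $m$. By \eqref{escape}, each does so with probability at most $e^{V(m)-V(r)}$. This gives the first part of \eqref{cross}. The second is obtained in the same way from the excursions from $y$.
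\end{proof}

At scale $s$, we write
\[
\theta_s(u)=\tau_{\lfloor su\rfloor},\qquad n_s(h)=\exp(\sigma hs^H).
\]

\begin{prop}\label{reduction}
Fix $M\geq1$ and put $\delta=(\log s)^{-M}$. Almost surely, for all large $s$, all $a\in[-1/\delta,-\delta]$, $b\in[\delta,1/\delta]$ and $h>0$, each of the following implications holds, in the sense that its conclusion fails with $P_\omega$-probability at most $\exp(-s^{H/2})$.
\begin{enumerate}
\item If $(B_s)^\vee_{[a,b]}\leq h-\delta$, then $\theta_s(a)\wedge\theta_s(b)\leq n_s(h)$.
\item If $\max_{[a,0]}B_s\geq\max_{[0,b]}B_s+\delta$, then $\theta_s(b)<\theta_s(a)$. If $\max_{[0,b]}B_s\geq\max_{[a,0]}B_s+\delta$, then $\theta_s(a)<\theta_s(b)$.
\item If $(B_s)^\#_{[a,b]}\geq h+\delta$, then $\theta_s(b)<\theta_s(a)$ or $\theta_s(b)>n_s(h)$. If $(B_s)^\#_{[0,b]}\geq h+\delta$, then $\theta_s(b)>n_s(h)$.
\item If $B_s(a)\geq h+\delta$, then $\theta_s(a)>n_s(h)$.
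\end{enumerate}
\end{prop}

\begin{proof}
Fix $\gamma'\in(\gamma,H)$. By Borell's inequality and the Borel--Cantelli lemma, the oscillation of $B$ on $[z-2,z+2]$ is almost surely $O(\log|z|)$. Together with Assumption \ref{hyp}, this shows that almost surely, for all large $s$,
\begin{equation}\label{approx}
|V(z)-\sigma s^HB_s(u)|\leq s^{\gamma'}\quad\hbox{whenever }z\in\Z,\ |u|\leq1/\delta,\ |z-su|\leq2.
\end{equation}
Let $[u_1,u_2]$ be one of $[a,0]$, $[0,b]$, $[a,b]$, and let $I=\{\lfloor su_1\rfloor,\dots,\lfloor su_2\rfloor-1\}$. The maps
\[
u\mapsto\min(\lfloor su\rfloor,\lfloor su_2\rfloor-1)\quad\hbox{and}\quad z\mapsto\max(z/s,u_1)
\]
between $[u_1,u_2]$ and $I$ are nondecreasing, and both match points with $|z-su|\leq2$. Hence the maximum, the rise and the depth of $V$ on $I$ differ by at most $2s^{\gamma'}$ from those of $\sigma s^HB_s$ on $[u_1,u_2]$.

We now apply Lemma \ref{quenched}. For (1), we use the second part of \eqref{exit} and Markov's inequality. For (2), we use the first part of \eqref{exit}. For (3), we use the first part of \eqref{cross}, after the strong Markov property at $\theta_s(a)$ for the first assertion. For (4), we use the second part of \eqref{cross} with $y=0$, and \eqref{approx}. In each case the probability of failure is at most
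\[
C(s/\delta)^2\exp\big(4s^{\gamma'}-\sigma\delta s^H\big),
\]
which is less than $\exp(-s^{H/2})$ for large $s$.
\end{proof}

We always use this proposition along a sequence $s_k$ which grows at least geometrically. By the Borel--Cantelli lemma under $P_\omega$, the following then holds $\P$-almost surely: for parameters $a_k,b_k,h_k$ chosen in advance, each conclusion is true for all but finitely many of the indices $k$ at which its hypothesis is true.

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{T1}}
Let $\alpha=\min(1,2-2H)$ and, for large $u$,
\[
\chi(u)=\frac u{2^{1/H}\kappa_H}\quad(H<1/2),\qquad
\chi(u)=\Big(\frac{(2-2H)^{1/H}\,u}{K_H(\log u)^{1/H}}\Big)^{1/\alpha}\quad(H>1/2).
\]
The function $\chi$ is eventually increasing and regularly varying with index $1/\alpha$. We must show that $\limsup X_n/F(n)=1$, where
\[
F(n)=(\sigma^{-1}\log n)^{1/H}\chi(\log_3n).
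\]
For $\rho>0$, put $T_k=\rho\,\chi(\log k)$. By Theorem \ref{T4} and Proposition \ref{wall},
\begin{equation}\label{series}
\P(B^\#_{T_k}\leq1)=k^{-\rho^\alpha+o(1)}\quad\hbox{and}\quad\P(B\in G_{T_k})=k^{-\rho^\alpha+o(1)}.
\end{equation}
We use Proposition \ref{reduction} and Lemma \ref{BC} with $M=1$.

We start with the upper bound. Take $\rho>1$, $\eta\in(0,1)$, $s_k=e^{\eta k}$ and $n_k=n_{s_k}(1-\eta)$. By \eqref{series} and the Borel--Cantelli lemma, almost surely $(B_{s_k})^\#_{[0,T_k]}>1$ for all large $k$. Proposition \ref{reduction}(3) then gives $\theta_{s_k}(T_k)>n_k$ for all large $k$. Since $\log_3n_k\sim\log k$, we have for $n_{k-1}\leq n\leq n_k$
\[
\frac{X_n}{F(n)}\leq\frac{s_kT_k}{F(n_{k-1})}\longrightarrow\frac{\rho\,e^\eta}{(1-\eta)^{1/H}}.
\]
Letting $\rho\downarrow1$ and $\eta\downarrow0$ gives $\limsup X_n/F(n)\leq1$.

For the lower bound, take $\rho<1$, $\eta>0$, $s_k=\exp(k^{1+\eta})$ and $n_k=n_{s_k}(1+\eta)$. By \eqref{series} and Lemma \ref{BC}, almost surely $B_{s_k}$ is within $1/k$ of $G_{T_k}$ for infinitely many $k$. For such $k$,
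\[
(B_{s_k})^\vee_{[-1,T_k]}\leq1+\frac2k,\qquad\max_{[-1,0]}B_{s_k}\geq2-\frac1k,\qquad\max_{[0,T_k]}B_{s_k}\leq1+\frac1k.
\]
Parts (1) and (2) of Proposition \ref{reduction} show that $\theta_{s_k}(T_k)\leq n_k$ infinitely often. Now $\log_3n_k\sim(1+\eta)\log k$. Evaluating at the times $\theta_{s_k}(T_k)$, which tend to infinity, we get
\[
\limsup_{n\to\infty}\frac{X_n}{F(n)}\geq\lim_{k\to\infty}\frac{\lfloor s_kT_k\rfloor}{F(n_k)}=\frac\rho{(1+\eta)^{1/H+1/\alpha}}.
\]
We conclude by letting $\rho\uparrow1$ and $\eta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{T2}}
Assume first that $\beta>1/(1-H)$. Choose $\beta'<\beta$ and $\eta>0$ with $(\beta'-\eta)(1-H)>1$. Let
\[
s_k=e^k,\qquad a_k=-k^{-\eta},\qquad b_k=k^{-\beta'},\qquad n_k=n_{s_k}(1).
\]
By scaling and Borell's inequality, the probabilities of the events
\[
\big\{\osc_{[a_k,b_k]}B>1/2\big\}\quad\hbox{and}\quad\big\{\overline B_{[0,b_k]}>b_k^H\log k\big\}
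\]
decay faster than any power of $k$. By scaling and \eqref{molchan},
\[
\P\big(\overline B_{[a_k,0]}\leq2b_k^H\log k\big)=k^{-(\beta'-\eta)(1-H)+o(1)},
\]
which is summable. So almost surely, for all large $k$,
\[
(B_{s_k})^\vee_{[a_k,b_k]}\leq\frac12\quad\hbox{and}\quad\max_{[a_k,0]}B_{s_k}\geq\max_{[0,b_k]}B_{s_k}+b_k^H.
\]
Parts (1) and (2) of Proposition \ref{reduction}, with $M=\beta'$, give $\theta_{s_k}(b_k)\leq n_k$ for all large $k$. For $n_k\leq n\leq n_{k+1}$, we have $\log_2n\sim Hk$ and $(\log n)^{1/H}\leq Cs_k$, whence
\[
\frac{(\log_2n)^\beta}{(\log n)^{1/H}}\max_{j\leq n}X_j\geq c\,k^{\beta-\beta'}\longrightarrow\infty.
\]

Assume now that $\beta<1/(1-H)$; we may take $\beta>0$. Choose $\beta'$ and $\eta>0$ with $(1+\eta)\beta<\beta'$ and $(\beta'+\eta)(1-H)<1$. Let $M=2\beta'+\eta+1$ and
\[
s_k=\exp(k^{1+\eta}),\qquad a_k=-k^\eta,\qquad b_k=k^{-\beta'},\qquad n_k=n_{s_k}(1).
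\]
Define
\[
A_k'=\big\{f:\ \overline f_{[0,b_k]}\geq\overline f_{[a_k,0]}+k^{1-M}\big\},\qquad
A_k=A'_k\cap\Big\{f:\ \min_{[a_k,0]}f\leq-3\Big\}.
\]
We apply Lemma \ref{record} with $T=k^{\beta'+\eta}$ and rescale time by $b_k$. Since $b_k^H/T\geq k^{1-M}$, we obtain
\[
\P(B\in A'_k)\geq\frac{c\,k^{-(\beta'+\eta)(1-H)}}{\log k},
\]
and this series diverges. If $B\in A'_k\setminus A_k$, then either $\overline B_{[0,b_k]}>3$ or $\sup_{[a_k,0]}|B|\leq3$. These two events have summable probabilities, by Borell's inequality and by \eqref{kappa} respectively. Hence $\sum_k\P(B\in A_k)=\infty$.

By Lemma \ref{BC}, almost surely, for infinitely many $k$,
\[
\max_{[0,b_k]}B_{s_k}\geq\max_{[a_k,0]}B_{s_k}+k^{-M}\quad\hbox{and}\quad(B_{s_k})^\#_{[a_k,b_k]}\geq2.
\]
For all but finitely many of these $k$, Proposition \ref{reduction}(2) gives $\theta_{s_k}(a_k)<\theta_{s_k}(b_k)$, and then part (3) gives $\theta_{s_k}(b_k)>n_k$. Since $\log_2n_k\sim Hk^{1+\eta}$, along these indices
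\[
\frac{(\log_2n_k)^\beta}{(\log n_k)^{1/H}}\max_{j\leq n_k}X_j\leq Ck^{(1+\eta)\beta-\beta'}\longrightarrow0. \qed
\]

\subsection{Proof of Theorem \ref{T3}}
Put $x_k=(2v_H\log k)^{1/2}$ and
\[
F(n)=\Big(\frac{(\log n)^2}{2v_H\sigma^2\log_3n}\Big)^{1/(2H)},
\]
which is eventually increasing. As $2v_H=2-2^{2H-1}$, the claim is that $\liminf\max_{j\leq n}|X_j|/F(n)=1$. Fix $\eta\in(0,1/2)$ and take $M=1$.

First let $s_k=e^{\eta k}$ and $n_k=n_{s_k}((1+2\eta)x_k)$. By Proposition \ref{valley},
\[
\P\big(B^\vee_{[-1,1]}\geq(1+\eta)x_k\big)=k^{-(1+\eta)^2+o(1)},
\]
which is summable. Proposition \ref{reduction}(1) then shows that $\max_{j\leq n_k}|X_j|\geq s_k-1$ for all large $k$. Since $F(n_{k+1})\sim(1+2\eta)^{1/H}e^\eta s_k$, monotonicity gives
\[
\liminf_{n\to\infty}\frac{\max_{j\leq n}|X_j|}{F(n)}\geq(1+2\eta)^{-1/H}e^{-\eta}.
\]

Next let $s_k=\exp(k^{1+\eta})$ and $n_k=n_{s_k}((1-2\eta)x_k)$. By Proposition \ref{valley}, the events $\{\min(B(-1),B(1))\geq(1-\eta)x_k\}$ have a divergent sum of probabilities. By Lemma \ref{BC}, almost surely
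\[
\min\big(B_{s_k}(-1),B_{s_k}(1)\big)\geq(1-\eta)x_k-1
\]
for infinitely many $k$. Parts (3) and (4) of Proposition \ref{reduction} give $\max_{j\leq n_k}|X_j|\leq s_k+1$ infinitely often. Since $\log_3n_k\sim(1+\eta)\log k$,
\[
\liminf_{n\to\infty}\frac{\max_{j\leq n}|X_j|}{F(n)}\leq\Big(\frac{1+\eta}{(1-2\eta)^2}\Big)^{1/(2H)}.
\]
The theorem follows on letting $\eta\to0$. \qed

\section{Comments}\label{comments}

\subsection{Stationary Gaussian environments}
Suppose that the increments of $V$ form a centered stationary Gaussian sequence whose spectral density satisfies
\[
f(\xi)=c|\xi|^{1-2H}\big(1+O(|\xi|^\delta)\big)\quad\hbox{as }\xi\to0,
\]
for some $c>0$ and $\delta\in(0,H)$. This includes the Gaussian fractional ARIMA sequences with memory parameter $H-1/2$. Then Assumption \ref{hyp} holds.

Indeed, the spectral density $f_H$ of $(B(x)-B(x-1))_{x\in\Z}$ has an expansion of the same form. Choose $\sigma$ so that $f\sim\sigma^2f_H$ at $0$, and build both sequences from the same white noise. The increments of $V-\sigma B$ have the integrable spectral density $(\sqrt f-\sigma\sqrt{f_H})^2$, which is $O(|\xi|^{1-2H+2\delta})$ near $0$. Hence $\Var(V(x)-\sigma B(x))=O(|x|^{2H-2\delta})$. Gaussian tail bounds and the Borel--Cantelli lemma give the assumption for any $\gamma\in(H-\delta,H)$.

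\subsection{Uniformly elliptic environments}
Let $H>1/2$ and $g_x=B(x)-B(x-1)$. Suppose that $V(x)-V(x-1)=\psi(g_x)$, where
\[
\E\psi(g_0)=0,\qquad\E\psi(g_0)^2<\infty,\qquad\sigma:=\E\big(g_0\psi(g_0)\big)>0.
\]
Assumption \ref{hyp} holds here too, by the usual reduction to the first Hermite polynomial \cite{Taqqu}. The sequence $\psi(g_x)-\sigma g_x$ has Hermite rank at least $2$, so its covariance at lag $n$ is $O(n^{4H-4})$. Sums of $n$ consecutive terms thus have variance $O(n^{2\gamma_0})$, for any $\gamma_0>\max(1/2,2H-1)$. By the Rademacher--Menshov dyadic argument, the maximum of the first $n$ partial sums has second moment $O(n^{2\gamma_0}\log^2n)$. The Borel--Cantelli lemma along $n=2^j$ gives $V(x)-\sigma B(x)=O(|x|^\gamma)$ for any $\gamma>\gamma_0$, and we may choose $\gamma<H$.

Taking for $\psi$ a multiple of the sign function, we get an environment with two values $p$ and $1-p$. The fourth logarithm in Theorem \ref{T1} is therefore caused by the correlations, and not by large values of the increments.

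\subsection{Remaining questions}
For $H=1/2$, the laws of \cite{HuShi} come with integral tests. Our logarithmic estimates are not precise enough for this, and we do not decide the critical case $\beta=1/(1-H)$ of Theorem \ref{T2}. Assumption \ref{hyp} also excludes the nontrivial slowly varying corrections to the variance which are allowed in \cite{ADGP}.

\end{document}
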